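# Polyline simplification: subcubic time in fixed dimension, and the Euclidean case in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bringmann and Chaudhury solved Global-Fréchet simplification in $O(n^3)$ time. They also proved a conditional cubic lower bound in high dimension for $L_p$ with $p\ne2,\infty$. We improve both results.

- The problem can be solved in $O(n^{5/2+\varepsilon})$ time in the Euclidean plane, and in $n^{3-\Omega(1/d)}$ time in every fixed dimension $d$.
- In high dimension, a cubic lower bound holds for every $p\in[1,\infty]$ under the ordinary 3-Orthogonal-Vectors hypothesis.

In contrast, Euclidean Local-Hausdorff simplification reduces to one min-plus product, and so takes truly subcubic time even in high dimension.

## 1. Introduction

Let $P=\langle v_0,\dots,v_n\rangle$ be a polyline in $(\mathbb R^d,L_p)$, parametrized by $[0,n]$, and let $\delta>0$. A *simplification* is a subsequence $Q$ of the vertices that contains $v_0$ and $v_n$.

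*Global-Fréchet* simplification minimizes the number of vertices of $Q$ subject to $d_F(P,Q)\le\delta$, where $d_F$ is the continuous Fréchet distance. The *Local-Fréchet* and *Local-Hausdorff* variants instead require every edge $v_av_b$ of $Q$ to be within Fréchet or Hausdorff distance $\delta$ of $P[a,b]$.

### Previous results

**Algorithms.** Van Kreveld, Löffler and Wiratma [KLW] solved Global-Fréchet simplification in $O(kn^5)$ time, where $k$ is the output size. Bringmann and Chaudhury [BC] obtained $O(n^3)$; see also [KKLMW]. To my knowledge this is still the best bound, even in the plane; see the recent study [AS].

The local variants take $O(n^3)$ time [II, G], and near-quadratic time in the plane [CC, SZ]. Euclidean Local-Hausdorff takes $n^{3-\Omega(1/d)}$ time [BCDGS].

**Lower bounds.** For all three variants and $p\notin\{2,\infty\}$, [BC] exclude time $O(n^{3-\varepsilon}\mathrm{poly}(d))$ under a $\forall\forall\exists$-OV hypothesis. They introduced that hypothesis because simplification seemed to have the wrong quantifier structure for a reduction from 3-OV. For $p\in\{2,\infty\}$ the best lower bound was quadratic [BBKMS], and [BC] left the Euclidean case open.

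### New results

In Theorems 1 and 2, $p$ is a fixed rational number or $\infty$.

**Theorem 1.** For every $\varepsilon>0$, Global-Fréchet simplification in the plane can be solved in time $O(n^{5/2+\varepsilon})$ if $1<p<\infty$, and in time $O(n^{7/3+\varepsilon})$ if $p\in\{1,\infty\}$.

**Theorem 2.** For every fixed $d$, Global-Fréchet and Local-Fréchet simplification in $(\mathbb R^d,L_p)$ can be solved in time $O(n^{3-1/(1100d)})$.

The 3-OV problem asks, for sets $A,B,C\subseteq\{0,1\}^D$ of size $N$, whether some $a\in A$, $b\in B$, $c\in C$ satisfy $a[k]b[k]c[k]=0$ for all $k$. The *3-OV hypothesis* says that no algorithm solves it in time $O(N^{3-\varepsilon}\mathrm{poly}(D))$ for any $\varepsilon>0$. It remains open after the recently announced refutations of SETH; see [Chu, §1.1].

**Theorem 3.** Under the 3-OV hypothesis, for every fixed $p\in[1,\infty]$ and $\varepsilon>0$, Global-Fréchet simplification has no $O(n^{3-\varepsilon}\mathrm{poly}(d))$-time algorithm.

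**Theorem 4.** Euclidean Local-Hausdorff simplification reduces in $O(n^2d)$ time to one real min-plus product of order $n+1$. With the algorithm of [AV], it takes expected time $O(n^{2.998}+n^2d)$.

**Conventions.** All algorithms are exact, and Las Vegas randomization is allowed. We use the real RAM, with constant-time operations on semi-algebraic sets of constant complexity. The notation $\tilde O$ hides logarithmic factors, and we rescale $\varepsilon$ freely. We compute the optimal size; storing minimizers recovers $Q$.

## 2. Reduction to a crossing problem

Let $B_c$ be the closed ball of radius $\delta$ around $v_c$. A directed segment or ray *stabs* $[x,y]$ if it contains points of $B_x,\dots,B_y$ in this order, where the points may coincide.

Suppose it meets $B_c$ in the parameter interval $[\mathrm{en}_c,\mathrm{ex}_c]$. If it misses $B_c$, put $\mathrm{en}_c=\infty$ and $\mathrm{ex}_c=-\infty$. Choosing each point as early as possible shows that

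$$\text{it stabs }[x,y]\iff \mathrm{en}_c\le \mathrm{ex}_{c'}\ \text{ for all }x\le c\le c'\le y. \tag{1}$$

In that case, the earliest possible parameter of the last point is $\max_c\mathrm{en}_c$.

Let $F_{ij}=\{z\in[j,j+1]:\|P(z)-v_i\|\le\delta\}$, which is a closed interval or empty. A *chain* is a sequence of triples $(i,j,z)$ with $z\in F_{ij}$ that starts at $(0,0,0)$. Consecutive triples $(i',j',z')$ and $(i,j,z)$ must satisfy:

- $i'<i$, $j'\le j$ and $z'\le z$;
- if $j'<j$, then $v_{i'}v_i$ stabs $[j'+1,j]$.

Two segments whose corresponding endpoints are within $\delta$ have Fréchet distance at most $\delta$. So the second condition says exactly that $d_F(v_{i'}v_i,P[z',z])\le\delta$. The optimal size is therefore the minimum number of triples in a chain ending with $(i,j)=(n,n-1)$, since the last $z$ can always be raised to $n$.

The following recurrences adapt those of [BC]. Let $\kappa(i,j)$ be the minimum length of a chain ending in $(i,j,\cdot)$. Let $e(i,j)$ be the same minimum over chains in which only the last triple lies on edge $j$. Both are $\infty$ if $F_{ij}=\emptyset$. We have $e(0,0)=1$ and $e(i,0)=\infty$ for $i>0$. For $F_{ij}\neq\emptyset$,

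$$e(i,j)=1+\min\{\kappa(i',j'):i'<i,\ j'<j,\ v_{i'}v_i\text{ stabs }[j'+1,j]\}\qquad(j\ge1), \tag{2}$$

$$\kappa(i,j)=\min\bigl(e(i,j),\ 1+\min\{e(i',j):i'<i,\ \min F_{i'j}\le\max F_{ij}\}\bigr). \tag{3}$$

For (3), note that the first triple on edge $j$ can be moved to the left end of its interval. All triples strictly between the first and the last on that edge can be deleted. A sweep over $i$ with a search tree evaluates (3) for one column $j$ in $O(n\log n)$ time.

We evaluate (2) by divide and conquer on the columns. First finish the left half, then pass its contribution to the right half, then finish the right half.

Let $m$ be the first column of the right half, and let each half have at most $T$ columns. Write $j'=m-1-s$ and $j=m+t$ with $s,t\ge0$. Define

$$(a,s)\to(b,t)\iff a<b\ \text{ and }\ v_av_b\text{ stabs }[m-s,m+t].$$

We call $(a,s)$ a *source* and $(b,t)$ a *target*. The relation is *monotone*: it is preserved when $s$ or $t$ decreases.

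We may therefore replace the cost $\kappa(a,m-1-s)$ of a source by its minimum over all $s'\le s$. Sort the sources by this cost, breaking ties by decreasing $s$. Their ranks $\rho(a,s)\in\{1,\dots,R\}$, where $R=O(nT)$, are distinct and strictly decreasing in $s$. It remains to solve the following problem.

> **Crossing problem.** For every target, compute $W(b,t)=\min\{\rho(a,s):(a,s)\to(b,t)\}$.

The values of $T$ sum to $O(n\log n)$ over the recursion. This gives:

**Lemma 5.** If every crossing problem can be solved in time $O(nTf(n))$, then Global-Fréchet simplification takes time $\tilde O(n^2(f(n)+1))$.

For a threshold $x$, let $s_a(x)$ be the smallest $s$ with $\rho(a,s)\le x$, if there is one. Let $\tau_b(x)$ be the largest $t$ with $W(b,t)\le x$, or $-1$ if there is none. Then $\tau_b$ is nondecreasing, and monotonicity gives

$$\tau_b(x)\ge t\iff (a,s_a(x))\to(b,t)\text{ for some }a. \tag{4}$$

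## 3. The plane: proof of Theorem 1

We describe the relation $\to$ by $O(nT)$ objects of constant complexity, called tiles. We then arrange the computation so that tiles are compared only in batches of size $O(n)$.

The $L_1$ and $L_\infty$ planes are linearly isometric, so assume $p>1$. Put $\gamma=3/2$ if $p<\infty$, and $\gamma=4/3$ if $p=\infty$.

If $v_a=v_b$, stabbing just means that this point lies in all the balls. Such pairs are handled in $\tilde O(nT)$ time, using prefix minima over the indices at each location.

Every other direction lies in one of four cones related by quarter turns, which are isometries. We treat the cones separately and take the minimum of the results. So restrict $\to$ to pairs with

$$v_b-v_a=\Delta\cdot(1,\sigma),\qquad \Delta>0,\quad \sigma\in[-1,1].$$

The restricted relation is still monotone.

### 3.1 Tiles

Let $\Phi_a(s)$ be the set of $\sigma\in[-1,1]$ for which the ray $v_a+\lambda(1,\sigma)$, $\lambda\ge0$, stabs $[m-s,m]$. Let $\alpha_a(s,\sigma)$ be the largest entry parameter of these balls on the ray.

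Define $\Psi_b(t)$ and $\beta_b(t,\sigma)$ in the same way for the ray $v_b-\lambda(1,\sigma)$ and the balls $B_{m+t},\dots,B_m$. Stabbing greedily from both ends gives

$$(a,s)\to(b,t)\iff a<b,\quad \sigma\in\Phi_a(s)\cap\Psi_b(t),\quad \alpha_a(s,\sigma)+\beta_b(t,\sigma)\le\Delta. \tag{5}$$

For $r\ge0$, define a function $g(\omega,r,\sigma)$ as follows.

- If $p<\infty$, let $u(\omega)$ parametrize the boundary of $[-1,1]^2$ piecewise linearly. Put $g=\min\{\lambda\ge0:\|\lambda(1,\sigma)-r\,u(\omega)\|\le\delta\}$, with $\min\emptyset=\infty$.
- If $p=\infty$, let $\omega\in\{0,1\}$. Put $g(0,r,\sigma)=r$ and $g(1,r,\sigma)=r/|\sigma|$, with $g(1,r,0)=\infty$.

In both cases $g$ is nondecreasing in $r$. In the first case, this follows by multiplying $\lambda$ and $r$ by a common factor in $[0,1]$.

The next lemma builds on the wedges and wavefronts of [MO, GHMS, SZ].

**Lemma 6.** For each $a$, the set $\{(s,\sigma):\sigma\in\Phi_a(s)\}$ can be partitioned in $O(T^{1+\varepsilon})$ time into $O(T)$ *tiles* $I\times\Sigma$. Here $I$ is an integer interval and $\Sigma$ is a real interval. Each tile has parameters $(\omega,r)$ such that $\alpha_a(s,\sigma)=g(\omega,r,\sigma)$ throughout the tile. The same holds for $\Psi_b$ and $\beta_b$.

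*Proof.* By central symmetry, it suffices to treat sources. Put $v_a$ at the origin.

*(a) The slopes of rays that stab a given sequence of balls form an interval.* Suppose a ball contains $\lambda(1,\sigma_0)$ and $\mu(1,\sigma_1)$. Let $\sigma=(1-\theta)\sigma_0+\theta\sigma_1$ with $0<\theta<1$. By convexity, the ball contains $\nu(1,\sigma)$, where

$$1/\nu=(1-\theta)/\lambda+\theta/\mu,$$

and $\nu=0$ if $\lambda\mu=0$. Since $\nu$ is nondecreasing in $\lambda$ and $\mu$, the order of the stabbing points is preserved.

*(b) A search routine.* Suppose an interval is divided into labelled pieces stored in a search tree. Let $U$ be its intersection with a family of intervals $U_{c'}$, each computable in constant time. Suppose that $U$ agrees with $U_{c'}$ on every piece labelled $c'$.

Then $U$ can be found by binary search. If a piece misses its own $U_{c'}$, then $U$ is empty or lies on the same side of the piece as $U_{c'}$. Otherwise the piece meets $U$. This suffices to locate the first and last pieces that meet $U$.

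*(c) Computing $\Phi_a(s)$.* Let $c=m-s$. By (1), $\Phi_a(s)$ is the intersection of $\Phi_a(s-1)$ with the sets $U_{c'}$, $c<c'\le m$, of slopes that stab $B_c,B_{c'}$ in order. These sets are intervals by (a).

For every dyadic block of balls, precompute the lower envelope of the functions $\mathrm{ex}_{c'}(\sigma)$, on the interval where all balls of the block are hit. This takes $O(T^{1+\varepsilon})$ total time [SA]. Split $(c,m]$ into $O(\log T)$ dyadic blocks and apply (b) to each envelope.

*(d) Tiles for $p=\infty$.* For each sign of $\sigma$, we have $\alpha_a(s,\sigma)=\max(r_0,r_1/|\sigma|)$. Here $r_0,r_1\ge0$ are running maxima of offsets to the sides of the squares. At $\sigma=0$ the value is $r_0$. So $O(1)$ tiles suffice for each $s$.

*(e) Tiles for $p<\infty$.* We claim that, among slopes hitting both $B_c$ and $B_{c'}$, those with $\mathrm{en}_c\ge\mathrm{en}_{c'}$ form an interval. This is clear if the balls coincide or one of them contains the origin.

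Otherwise, each function $1/\mathrm{en}$ is concave by (a) and upper semicontinuous by compactness, hence continuous. It therefore suffices to show that $\mathrm{en}_c=\mathrm{en}_{c'}$ for at most one slope.

Suppose $w\neq w'$ are common entry points. The boundaries of two distinct translates of a strictly convex planar body share at most two points. Reflection in the midpoint of the centres must therefore swap $w$ and $w'$.

The balls are smooth. If $\nu$ is the outer normal of $B_c$ at $w$, then $-\nu$ is the outer normal of $B_{c'}$ at $w'$. Since both are entry points, $\nu\cdot w\le0$ and $-\nu\cdot w'\le0$. Hence $\nu\cdot(w-w')\le0$. As $w'\in B_c\setminus\{w\}$, this contradicts strict convexity, and the claim follows.

Now increase $s$, maintaining a partition of $\Phi_a(s)$ into intervals, each labelled by a ball attaining $\alpha_a$. At each step, first trim the partition to $\Phi_a(s)$. By the claim, the new ball attains the maximum on an interval, which (b) finds. Overwrite that interval with a single piece.

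Each step creates $O(1)$ pieces, counting shortened pieces as new. Deletions are charged to creations. Each piece, together with its lifetime, is a tile, and $r\,u(\omega)$ is the centre of its ball. ∎

Let $X=I(X)\times\Sigma$ be a source tile of $a$, with parameters $(\omega,r)$. Let $Y=I(Y)\times\Sigma'$ be a target tile of $b$, with parameters $(\omega',r')$. Write $X\sim Y$ if

$$a<b,\qquad \Delta>0,\qquad \sigma\in\Sigma\cap\Sigma',\qquad g(\omega,r,\sigma)+g(\omega',r',\sigma)\le\Delta.$$

Then (5) becomes

$$(a,s)\to(b,t)\iff X\sim Y\text{ for some tiles }X\text{ of }a,\ Y\text{ of }b\text{ with }s\in I(X),\ t\in I(Y). \tag{6}$$

### 3.2 Comparing tiles in batches

We use three known results. Here $h$ is a large constant. The constants in the size bounds do not depend on $h$.

- **Nets** [HW, M]. Given $M$ objects and semi-algebraic ranges of constant complexity, one can find in $O(M)$ time $O(h\log h)$ objects that hit every range containing more than $M/h$ objects.
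- **Cuttings** [Cz]. Given $M$ lines, one can partition the plane in $O(M)$ time into $O(h^2)$ relatively open cells of constant complexity, each crossed by at most $M/h$ lines.
- **Envelopes.** Let $k\in\{2,3\}$. The region above the upper envelope of $h$ semi-algebraic $k$-variate functions of constant complexity decomposes into $O(h^{k+\varepsilon})$ cells of constant complexity. See [SA] for $k=2$ and [AES, §3] for $k=3$.

Apply the envelope bound to a net. For $M$ such functions, this gives in $O(M)$ time:

> $(\ast)$ a sample of at most $h^2$ functions, and a decomposition of the region strictly above their envelope into $O(h^{k+\varepsilon})$ cells, each meeting the hypographs of at most $M/h$ functions.

The last property holds because a cell meets no hypograph of the net.

**Lemma 7.** Given at most $N$ source tiles and at most $N$ target tiles, one can decide for every target tile $Y$ whether $X\sim Y$ for some source tile $X$, in total time $O(N^{\gamma+\varepsilon})$.

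*Proof.* First consider only the condition

$$\varphi:\qquad \Delta>0\ \text{ and }\ g(\omega,r,\sigma)+g(\omega',r',\sigma)\le\Delta .$$

For fixed $X$, $v_b$ and $\omega'$, the values $r'\ge0$ satisfying $\varphi$ form a bounded closed interval starting at $0$, or the empty set. So $\varphi$ has the form $r'\le f_X(v_b,\omega')$, with $f_X=-1$ in the empty case.

The function $f_X$ is semi-algebraic of constant complexity, in $k=3$ variables. For $p=\infty$ we treat the four values of $(\omega,\omega')$ separately, so that $k=2$. In both cases $\gamma=2k/(k+1)$. Symmetrically, $\varphi$ has the form $r\le f_Y(v_a,\omega)$.

Proceed as follows.

1. Take an $h^{-3}$-net of the source tiles. Answer and remove every target tile that satisfies $\varphi$ with a member of the net. Each remaining target tile has at most $N/h^3$ partners.
2. Apply $(\ast)$ to the remaining functions $f_Y$. At most $N/h$ source tiles are partners of sampled target tiles. Compare these with all target tiles, using $h$ recursive instances of size $N/h$.
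3. The other source tiles lie in the cells of $(\ast)$. Split those in each cell into groups of size at most $N/h^k$. This gives $O(h^{k+\varepsilon})$ instances, each with at most $N/h$ target tiles.
4. In each instance, apply $(\ast)$ to the functions $f_X$. Target tiles on or below the sample's envelope are answered positively. Group the others by cell, into groups of size at most $N/h^{k+1}$. Each group has at most $N/h^{k+1}$ candidate source tiles. Recurse.

The running time satisfies

$$C_0(N)\le O(h^{2k+2\varepsilon})\,C_0(N/h^{k+1})+h\,C_0(N/h)+O_h(N).$$

For large $h$, this gives $C_0(N)=O(N^{\gamma+\varepsilon})$.

The relation $\sim$ has five further conditions: $a<b$, and four comparisons of $\sigma$ with interval endpoints. Given $\Delta>0$, each says that a point determined by one tile lies on a prescribed side, open or closed, of a nonvertical line determined by the other. By point-line duality, either family of tiles can play the role of the lines.

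Let $C_j$ be the running time with $j$ of these conditions. To remove one, apply a cutting to the source lines. For the target points in a cell, all non-crossing lines have a known outcome. Those that pass give an instance with one condition fewer.

The crossing lines leave $O(h^2)$ instances with $N/h$ sources and $N/h^2$ targets. Repeat in each of them with the roles exchanged. This gives

$$C_j(N)\le O(h^4)\,C_j(N/h^3)+O_h\bigl(C_{j-1}(N)+N\bigr).$$

Since $\gamma\ge4/3$, induction yields $C_5(N)=O(N^{\gamma+\varepsilon})$. ∎

**Lemma 8.** Suppose in addition that, on each side, tiles of the same vertex have disjoint slope intervals. Then the time is $\tilde O(Nn^{\gamma-1+\varepsilon})$.

*Proof.* For $N\le n$, use Lemma 7. Otherwise, cut the slope axis at every $n$-th interval endpoint in sorted order. This gives $O(N/n)$ slabs, each an open interval or a single point.

A tile that meets a slab either covers it or has an endpoint in its interior. At most one tile per vertex and side covers a slab. So each slab meets $O(n)$ tiles.

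Apply Lemma 7 to each slab. A pair $X\sim Y$ appears together in the slab containing its slope $\sigma$. ∎

### 3.3 Solving the crossing problem

For a source tile $X$ of $a$, let $\mathrm{rank}(X)=\rho(a,\max I(X))$. For a target tile $Y$, let $\mathrm{top}(Y)=\max I(Y)$.

We recurse on rank intervals $(x_0,x_1]$. A call receives those intervals $J_b=(\tau_b(x_0),\tau_b(x_1)]$ that are nonempty. Initially $x_0=0$ and $x_1=R+1$. Rank $R+1$ stands for $\infty$, so $\tau_b(R+1)$ is the largest value of $t$.

If $x_1=x_0+1$, then $W(b,t)=x_1$ for all $t\in J_b$. Otherwise let $x=\lfloor(x_0+x_1)/2\rfloor$. We compute $\tau_b(x)$ for all $b$ in the call, and recurse on both halves. For this purpose, define:

- $\mathcal X$: the source tiles $X$ with $\mathrm{rank}(X)\in(x_0,x]$ and $s_a(x)\in I(X)$, where $a$ is the vertex of $X$;
- $\mathcal Y_b(t)$, for $t\in J_b$: the tiles $Y$ of $b$ with $t\in I(Y)$ and $\mathrm{top}(Y)\in J_b$.

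**Claim.** For $t\in J_b$, we have $\tau_b(x)\ge t$ if and only if $X\sim Y$ for some $X\in\mathcal X$ and $Y\in\mathcal Y_b(t)$.

*Proof.* The "if" direction follows from (4) and (6).

Conversely, (4) and (6) give tiles $X\sim Y$ with $s_a(x)\in I(X)$ and $t\in I(Y)$. In particular, $\mathrm{rank}(X)\le x$. By (6) again, $(a,\max I(X))\to(b,\mathrm{top}(Y))$. Therefore

$$\tau_b(x_0)<t\le\mathrm{top}(Y)\le\tau_b(\mathrm{rank}(X))\le\tau_b(x_1).$$

It follows that $\mathrm{top}(Y)\in J_b$ and $\mathrm{rank}(X)>x_0$. ∎

We find the values $\tau_b(x)$ by simultaneous binary searches on $t$. Each round compares $\mathcal X$ with $\bigcup_b\mathcal Y_b(t_b)$, for one value $t_b$ per vertex. Tiles of one vertex that contain a common $s$ or $t$ have disjoint slope intervals, so Lemma 8 applies.

A call touches only the source tiles with rank in $(x_0,x_1]$, the target tiles with top in $J_b$, and the nonempty intervals $J_b$. These sets are disjoint for different calls on one recursion level, and their total size is $O(nT)$.

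There are $O(\log n)$ levels. So the crossing problem takes $O(nT\cdot n^{\gamma-1+\varepsilon})$ time, and Lemma 5 gives total time $O(n^{1+\gamma+\varepsilon})$. This proves Theorem 1. ∎

## 4. Fixed dimension: proof of Theorem 2

We combine geometric partitions with rectangular matrix multiplication, as Chan [Ch] did for geometric shortest paths. We use two known results.

- **Partitions** [AM]. Fix $D$ and a semi-algebraic family of ranges of constant complexity in $\mathbb R^D$. In $\tilde O(N)$ time, $N$ points can be split into $O(r)$ parts of size at most $\lceil N/r\rceil$. Given a range, one can then mark every part as inside, outside or undecided in $O(r)$ total time. The undecided parts contain $O(Nr^{-1/(2D)})$ points. (Truncate the partition tree of [AM], whose query exponent is less than $1-1/(2D)$.)
- **Rectangular products** [Co]. An $N\times N$ matrix can be multiplied by an $N\times N^{0.17}$ matrix in $O(N^{2+\varepsilon})$ operations.

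Set

$$D=2d+1,\qquad h=\lfloor n^{1/(360D)}\rfloor,\qquad \ell=h^3,\qquad r=\ell^{12D}\le n^{1/10}.$$

All partitions below use this $r$ and have dimension at most $D$, including one coordinate that distinguishes coincident points. Each range thus leaves an $O(\ell^{-6})$ fraction of the points undecided.

### 4.1 Types and a stabbing oracle

Let $Z$ be a set of at most $2\ell$ balls. The *type* of $(a,b)$ on $Z$ records whether $a<b$, and the outcomes of all comparisons among the entry and exit parameters of these balls on $v_av_b$. For fixed $a$, the type is determined by $O(\ell^2)$ constant-complexity ranges in the point $(v_b,b)$.

Partition the points $(v_b,b)$, and call the parts *groups*. A group is *good* for $(a,Z)$ if none of these ranges leaves it undecided, and *bad* otherwise. The groups can be classified in $O(r\ell^2)$ time. All members of a good group have the same type, and the bad groups contain $O(n/\ell^4)$ points in total.

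**Lemma 9.** After $O(n^3/\ell)$ preprocessing, one can decide whether $v_av_b$ stabs $[x,y]$ in $O(\log n)$ time.

*Proof.* The *summary* of an interval of balls says whether it is stabbed, which ball has the largest entry, and which has the smallest exit. By (1), summaries of adjacent intervals combine in constant time.

Split the balls into blocks of length $\ell$. For each $a$ and each block, tabulate the summaries of all subintervals of the block. Do this once for each good group, and once for each $b$ in a bad group. Give every $b$ a pointer to its table. The cost per vertex $a$ and block is

$$O\bigl((r+n/\ell^4)\ell^2+n\bigr)=O(n).$$

Finally, for each pair $(a,b)$, build a balanced tree over the block summaries. A query combines $O(\log n)$ summaries. ∎

The edge $v_av_b$ is allowed in Local-Fréchet simplification exactly when it stabs $[a,b]$. So $O(n^2)$ queries and a breadth-first search prove the local part of Theorem 2.

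### 4.2 Reduction to batches

Consider a crossing problem with $T\le\ell$, and let $Z$ consist of all its balls. For fixed $a$, the type of $(a,b)$ determines the contribution of $a$ to the vector $W(b,\cdot)$. Compute this contribution once per good group, keeping a running minimum for each group. Treat the members of bad groups individually. The total time is

$$\tilde O\bigl(n(r+n/\ell^4)\ell^2\bigr)=\tilde O(n^2/\ell^2).$$

Now let $T>\ell$. Divide the ranks into $O(T/\ell)$ buckets of length $n\ell$. At each bucket boundary $x$, compute all $\tau_b(x)$ from (4), using one oracle binary search per pair $(a,b)$. This takes $\tilde O(n^2T/\ell)$ time. It assigns each target with finite $W$ to the bucket containing its optimal source.

Within a bucket, the sources of one vertex form an interval of values $s$. Likewise, its targets form an interval of values $t$. Cut these intervals into *chunks* of length at most $\ell$.

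Each bucket has $O(n)$ source chunks, and there are $O(nT/\ell)$ target chunks in total. We obtain $O(T/\ell)$ *batches*, each consisting of the source chunks of a bucket and at most $n$ of its target chunks.

### 4.3 Solving a batch in $O(n^{2+\varepsilon}h^2)$ time

The algorithm *offers* a rank $\rho(a,s)$ to a target $(b,t)$ only when $(a,s)\to(b,t)$. At the end, $W(b,t)$ is set to the least offer made to any $(b,t')$ with $t'\ge t$. By monotonicity, this value is never too small. It remains to account for the optimal source of each target.

Take a source chunk $X=(a,I)$ and a target chunk $Y=(b,J)$. Put $s_0=\min I$ and $t_0=\min J$, and write $s=s_0+i\in I$ and $t=t_0+j\in J$. By (1), $(a,s)\to(b,t)$ holds exactly when

$$(a,s)\to(b,t_0),\qquad (a,s_0)\to(b,t),\qquad \max_{c\in[m-s,\,m-s_0]}\mathrm{en}_c\le\min_{c'\in[m+t_0,\,m+t]}\mathrm{ex}_{c'}. \tag{7}$$

The first two conditions have the form $i<u_{XY}$ and $j<w_{XY}$. Find these bounds by binary search. Let $u'_{XY}$ and $w'_{XY}$ be the bounds rounded down to multiples of $h^2$.

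**Offsets lost by rounding.** For each $i\in[u'_{XY},u_{XY})$, find the largest $t$ with $(a,s)\to(b,t)$ and make the offer. For each $j\in[w'_{XY},w_{XY})$, find the largest such $s$ and make the offer. This takes $\tilde O(n^2h^2)$ time. It remains to treat offsets with

$$i<u'_{XY}\quad\text{and}\quad j<w'_{XY}. \tag{8}$$

**Bad groups.** Partition the target chunks of the batch into groups, using their points $(v_b,b)$. For each source chunk $X=(a,I)$, classify the groups with respect to $a$ and $Z=\{B_{m-s}:s\in I\}$. There are $O(n^2/\ell^4)$ pairs $(X,Y)$ in which $Y$ lies in a group that is bad for $X$. Handle each such pair with $\ell^2$ oracle queries.

**Good groups.** Fix a group $G$, and consider the source chunks for which it is good. For such a chunk $X$ and an offset $i$, a single ball $c(X,i)$ attains the maximum in (7) for all $Y\in G$.

Represent the *item* $(X,i)$ by the point $(v_a,v_{c(X,i)})\in\mathbb R^{2d}$. For a fixed target $(Y,j)$, the third condition of (7) says that this point lies in each of at most $\ell$ constant-complexity ranges.

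Sort the $O(n\ell)$ items by rank, and cut the list into $\ell^3$ *layers* of size $O(n/\ell^2)$. Partition each layer. This gives $O(\ell^3r)$ parts in total. For $0\le\mu,\nu<h$, define matrices

$$M_{\mu\nu}[Y,X]=\bigl[\,u'_{XY}>\mu h^2\ \text{ and }\ w'_{XY}>\nu h^2\,\bigr],$$

$$E_\mu[X,\Pi]=\#\{i:(X,i)\text{ lies in part }\Pi,\ \lfloor i/h^2\rfloor=\mu\}.$$

For $\nu=\lfloor j/h^2\rfloor$, the entry $[Y,\Pi]$ of $\sum_\mu M_{\mu\nu}E_\mu$ is positive exactly when $\Pi$ contains an item satisfying (8).

Each product has shape $O(n/r)\times O(n)\times O(\ell^3r)$, and $\ell^3r\le n^{0.11}\le(n/r)^{0.17}$. So it takes $O(n^{2+\varepsilon}/r)$ time. There are $h^2$ products for each of the $O(r)$ groups, for a total of $O(n^{2+\varepsilon}h^2)$. Building the partitions and matrices also fits within this bound.

For each target $(Y,j)$, do the following.

1. Classify all parts against its ranges, in $O(\ell^4r)$ time.
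2. Use the oracle to test the $O(n/\ell^4)$ items in parts that some range leaves undecided. Flag every layer in which a valid source is found.
3. Flag every layer that has a part lying inside all the ranges and having a positive matrix entry.
4. Scan the first flagged layer with the oracle, and offer its best valid source.

Every flagged layer contains a valid source. If the optimal source is one of the items and satisfies (8), its layer is flagged. That layer is then the first flagged layer, so step 4 finds the source.

These steps cost $\tilde O(n/\ell^2)$ for each of the $O(n\ell)$ targets. This proves the bound for a batch.

Every crossing problem therefore takes $O(n^{2+\varepsilon}T/h)$ time. By Lemmas 5 and 9, the total is $O(n^{3+\varepsilon}/h)$. Since $360D\le1080d$, Theorem 2 follows. ∎

## 5. The lower bound: proof of Theorem 3

The curve consists of a small cluster of vertices, the *pool*, followed by a sequence of *tests*. Under the global distance, pool vertices can be matched to the tests. There is one round of tests for each $c\in C$. A round normally costs three pool vertices, and it can cost two only if $c$ belongs to an orthogonal triple. Checking one coordinate at a time at the midpoint of a segment is an idea from [BBKMS].

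Let $A,B,C$ be a 3-OV instance. We may assume $0\notin C$, since otherwise the answer is yes.

### Construction

We use $D+8$ coordinates: $1,\dots,D$, then $L,R,Y_1,Y_2,Z_1,Z_2,Z_3$, and one slack coordinate. For $u\in\{0,1\}^D$, let $\bar u=\sum_{k:u[k]=0}e_k$. The pool points are

$$o=0,\qquad \mathrm{left}(u)=e_L+\bar u,\qquad \mathrm{right}(u)=e_R+\bar u,\qquad \mathrm{mid}=e_1+\dots+e_D,$$

$$y=e_{Y_1}+e_{Y_2},\qquad z=e_{Z_1}+e_{Z_2}+e_{Z_3}.$$

In each of them, set the slack coordinate so that the coordinates sum to $S=D+3$. The pool then lies in the simplex $H=\{x\ge0:\sum_kx_k=S\}$.

Let $\theta_k=1/2$ for $k\in\{1,\dots,D\}$, and $\theta_k=1$ for the seven named coordinates. Define $\delta$ and the test points $q_k$ as follows.

- If $p=1$, let $\delta=2S$ and $q_k=(S+2\theta_k)e_k$.
- If $p>1$, let $q_k=(\delta+\theta_k-0.1)e_k$, where $\delta\ge2S$ is an integer. For finite $p$, also require $\delta^{p-1}\ge10S^p$.

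For fixed $p$, we can take $\delta=\mathrm{poly}(D)$. The simplex $H$ has diameter at most $\delta$. We need two further properties.

> **(T1)** If $x\in H$ and $x_k\ge\theta_k$, then $\|x-q_k\|\le\delta$.
>
> **(T2)** If $x$ is a convex combination of pool and test points and $\|x-q_k\|\le\delta$, then $x_k\ge\theta_k-0.1$.

For $p=1$, such a combination is nonnegative and has coordinate sum at least $S$. Hence $\|x-q_k\|_1\ge2S+2\theta_k-2x_k$, with equality on $H$. This gives both properties.

For $p>1$, (T2) follows from coordinate $k$ alone. In (T1), coordinate $k$ of $q_k-x$ lies in $[0,\delta-0.1]$, and the remaining coordinates have norm at most $S$. This settles $p=\infty$. For finite $p$,

$$(\delta-0.1)^p+S^p\le\delta^p-0.1\,\delta^{p-1}+S^p\le\delta^p.$$

Let $\mathbf 1$ be the all-ones vector, and let $G$ be the sequence $\mathrm{left}(\mathbf 1),\mathrm{mid},\mathrm{right}(\mathbf 1)$. The curve $P$ consists of, in order:

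1. the pool: $o$, then $N$ copies of $G$, all $\mathrm{left}(a)$ for $a\in A$, all $\mathrm{right}(b)$ for $b\in B$, another $N$ copies of $G$, and finally $y,z$;
2. for each $c\in C$, a *round*: $q_L$, then all $q_k$ with $c[k]=1$, then $q_R$;
3. the points $q_{Y_1},q_{Y_2}$;
4. the *tail*: $3N+3$ copies of $q_{Z_1},q_{Z_2},q_{Z_3}$.

The curve has $O(ND)$ vertices. Theorem 3 therefore follows from the next lemma.

**Lemma 10.** There is an orthogonal triple if and only if $P$ has a simplification $Q$ with at most $3N+3$ vertices and $d_F(P,Q)\le\delta$.

*Proof.* Suppose $(a,b,c)$ is orthogonal and $c$ defines round $i$. Take

$$Q=o,\ G^{i-1},\ \mathrm{left}(a),\ \mathrm{right}(b),\ G^{N-i},\ y,\ z,\ q_{Z_3}.$$

This is a simplification with $3N+3$ vertices. Match the vertices of $P$ to points of $Q$ as follows.

- Match the whole pool to $o$.
- In each round, match $q_L$ and $q_R$ to the corresponding left and right vertices.
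- In rounds other than $i$, match the remaining tests to $\mathrm{mid}$.
- In round $i$, match them to the midpoint of $\mathrm{left}(a)$ and $\mathrm{right}(b)$. Its coordinate $k$ is at least $1/2$ whenever $c[k]=1$.
- Match $q_{Y_1}$ and $q_{Y_2}$ to $y$, and the tail to $z$. Finally, match the two endpoints.

All matched pairs are within $\delta$, by (T1) and the diameter bound. The matching is monotone and includes every vertex of both curves. Linear interpolation therefore gives $d_F(P,Q)\le\delta$.

Conversely, let $Q$ be such a simplification. A Fréchet matching assigns to the tests, in order, points of $Q$ within distance $\delta$. Call these points *visits*. By (T2), an edge containing a visit to $q_k$ has an endpoint whose coordinate $k$ is positive. Let $Q^\circ$ be the initial part of $Q$ spanned by pool vertices.

*All rounds are visited on $Q^\circ$.* The tail has $9N+9$ visits, and $Q$ has at most $3N+2$ edges. So some edge contains three consecutive tail visits. Every vertex other than $z$ has at most one positive $Z$-coordinate, so $z$ is an endpoint of this edge.

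Hence $Q^\circ$ ends in $z$, and all visits before the tail lie on $Q^\circ$ or on the edge leaving $z$. On that edge, at least one of the coordinates $Y_1,Y_2$ is identically zero. The corresponding visit must lie on $Q^\circ$. Thus $y$ is a vertex of $Q$, and all visits of all rounds lie on $Q^\circ$.

Apart from $o$, $y$, $z$ and its last vertex, $Q$ therefore has at most $3N-1$ vertices.

*Some round uses only two vertices.* Parametrize $Q^\circ$ with its vertices at consecutive integer times. A vertex at time distance less than $0.9$ from a visit has weight more than $0.1$ in the convex combination giving that visit. By (T2), such a vertex is a left vertex if the visit is to $q_L$, and a right vertex if it is to $q_R$.

Suppose the visits of round $c$ begin at time $\tau$ and end at time $\tau'$. Let $V_c$ be the set of vertices with times in $(\tau-0.9,\tau'+0.9)$. This run of vertices begins with a left vertex and ends with a right vertex. In particular, it avoids $o$, $y$ and $z$.

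The sets $V_c$ are disjoint. Indeed, a common vertex would be at time distance less than $0.9$ from both the last visit of one round and the first visit of a later round. It would then be both a right vertex and a left vertex.

Since $\sum_c|V_c|\le3N-1$, some $V_c$ consists of just two vertices, $\mathrm{left}(a)$ and $\mathrm{right}(b)$. Here $a\in A\cup\{\mathbf 1\}$ and $b\in B\cup\{\mathbf 1\}$.

*This round gives an orthogonal triple.* Suppose $a[k]=b[k]=c[k]=1$. Both vertices of $V_c$ have coordinate $k$ equal to $0$. Throughout the round, other vertices have total weight at most $0.1$, so coordinate $k$ is at most $0.1$. But by (T2), the visit to $q_k$ requires at least $0.4$.

Hence $(a,b,c)$ is orthogonal. If $a$ or $b$ is $\mathbf 1$, replacing it by any member of $A$ or $B$, respectively, preserves orthogonality. ∎

## 6. Euclidean Local-Hausdorff: proof of Theorem 4

Whether a segment meets a Euclidean ball is an additive condition on tangent lengths.

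**Lemma 11.** Let $a$ and $b$ be points outside the closed Euclidean ball with centre $c$ and radius $\delta$. The segment $ab$ meets the ball if and only if

$$\sqrt{\|a-c\|^2-\delta^2}+\sqrt{\|b-c\|^2-\delta^2}\le\|a-b\|.$$

*Proof.* If $a=b$, both statements are false. Otherwise let $h$ be the distance from $c$ to the line $ab$. Let $x<y$ be the coordinates of $a$ and $b$ on this line, measured from the foot of the perpendicular. The inequality becomes

$$\sqrt{x^2+h^2-\delta^2}+\sqrt{y^2+h^2-\delta^2}\le y-x.$$

If $h>\delta$, the segment misses the ball, and the left side exceeds $|x|+|y|\ge y-x$.

If $h\le\delta$, put $w=\sqrt{\delta^2-h^2}$, so that $|x|,|y|>w$. The segment meets the ball exactly when $x<0<y$. In that case the left side is at most $|x|+|y|=y-x$. Otherwise, by symmetry, $w<x<y$. Then $y^2-w^2>y^2-x^2\ge(y-x)^2$, so the inequality fails. ∎

Define

$$U[i,j]=\begin{cases}\sqrt{\|v_i-v_j\|^2-\delta^2}&\text{if }i<j\text{ and }\|v_i-v_j\|>\delta,\\-\infty&\text{otherwise.}\end{cases}$$

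A sufficiently negative real number can replace $-\infty$.

By convexity, the edge $v_av_b$ is allowed exactly when it meets $B_c$ for all $a<c<b$. This is automatic for balls containing $v_a$ or $v_b$. By Lemma 11, the edge is therefore allowed exactly when

$$\max_c\,\bigl(U[a,c]+U[c,b]\bigr)\le\|v_a-v_b\|.$$

So the min-plus square of $-U$ identifies all allowed edges. A breadth-first search then finds an optimal simplification, as in [II].

Alman and Vassilevska Williams [AV] give a Las Vegas algorithm with expected time $O(n^{2.998})$ for all-pairs shortest paths with real weights, and hence for real min-plus products. This proves Theorem 4, which is the only result here that uses this recent preprint. ∎

Under the 3-OV hypothesis, Theorems 3 and 4 separate Global-Fréchet from Local-Hausdorff simplification in high-dimensional Euclidean space. The complexity of Local-Fréchet simplification in that setting remains open.
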